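\documentclass[letterpaper, 11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\AL}{\mathcal{AL}}
\newcommand{\AF}{\mathcal{AF}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\PAF}{\mathbb{P}\mathcal{AF}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PI}{\mathbb{P}\mathcal{I}}
\newcommand{\Ker}{\underline{\ker}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\dvol}{\mathrm{dvol}}
\DeclareMathOperator{\dv}{div}

\title{Anosov Liouville pairs and quadratic Lyapunov forms}
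\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Massoni proved that, on a closed oriented three-manifold, Anosov Liouville pairs form an acyclic Serre fibration over Anosov flows, and that the same is true of bi-contact structures over projectively Anosov flows. We give a short, self-contained proof of his complete theorem. It rests on one identity, which shows that a transverse pair of $1$-forms is an Anosov Liouville pair exactly when its product is a quadratic Lyapunov form for the flow. This condition is convex in the product, so all the lifting problems are solved by a partition of unity.
\end{abstract}

\tableofcontents

\section{Introduction}

We fix a closed, connected, oriented $3$-manifold $M$.\footnote{Connectedness is only a convenience: in general, the spaces below are products over the components.} Flows, forms and functions are smooth unless we call them continuous. Plane fields are cooriented. The spaces of flows below consist of \textbf{oriented} flows, in the sense of Section~\ref{sec:flows}.

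\medskip

A \textbf{bi-contact structure} consists of a negative and a positive contact structure $(\xi_-,\xi_+)$ which are everywhere transverse. By Mitsumatsu~\cite{Mit} and Eliashberg--Thurston~\cite{ET}, the flows directing the intersections $\xi_-\cap\xi_+$ are the orientable projectively Anosov flows. Hozoori~\cite{Hoz} singled out the Anosov flows among them by a Liouville condition. Massoni~\cite{Mas} then showed that a variant of this condition recovers the homotopy type of the whole space of Anosov flows. Our purpose is to give a simpler proof of Massoni's results, which we now state.

A pair of contact forms $\alpha=(\alpha_-,\alpha_+)$ is a \textbf{Liouville pair}~\cite{MNW} if $\lambda=e^{-s}\alpha_-+e^s\alpha_+$ satisfies $d\lambda\wedge d\lambda>0$ on $\R_s\times M$. If $(-\alpha_-,\alpha_+)$ is a Liouville pair as well, $\alpha$ is an \textbf{Anosov Liouville pair}, or \textbf{AL pair}.

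\begin{thmintro}[{\cite[Theorem 1]{Mas}}]\label{thm:one}
A non-singular vector field $X$ generates an orientable Anosov flow if and only if $\alpha_-(X)=\alpha_+(X)=0$ for some AL pair $\alpha$.
\end{thmintro}

Write $\AL$ and $\BC$ for the spaces of AL pairs and of bi-contact structures. Write $\AF$ and $\PAF$ for the spaces of oriented Anosov and projectively Anosov flows, modulo positive time changes. All four carry the $\Cinf$ topology. Taking kernels defines a map $\Ker$, and intersecting the two plane fields defines maps $\I$ and $\PI$, which fit in a commutative square:
$$\begin{tikzcd}[row sep=large]
\AL \arrow[r, "\Ker"] \arrow[d, "\I"'] & \BC \arrow[d, "\PI"] \\
\AF \arrow[r, hook] & \PAF
\end{tikzcd}$$
The main theorem is the following.

\begin{thmintro}[{\cite[Theorem 2]{Mas}}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Both $\I$ and $\PI$ are acyclic Serre fibrations.
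\item So is $\Ker:\AL\to\Ker(\AL)$.
\item The inclusion of $\Ker(\AL)$ in $\PI^{-1}(\AF)$ is a homotopy equivalence. It is strict as soon as $\AF\neq\varnothing$.
\end{enumerate}
\end{thmintro}

A \textbf{weak AL pair} is a Liouville pair whose kernels meet transversally along an Anosov vector field. These pairs form a space $\AL^w$, with its own intersection map $\I^w$.

\begin{thmintro}[{\cite[Theorem 3]{Mas}}]\label{thm:weak}
$\I^w:\AL^w\to\AF$ is an acyclic Serre fibration too.
\end{thmintro}

For each of these four fibrations, our proof directly yields a section and a fiberwise deformation of the total space onto it. In the case of $\I$, this refinement is announced in a remark in~\cite[Section 4.2]{Mas}.

\paragraph{The proof.}
In~\cite{Mas}, a fiber of $\I$ or $\PI$ is retracted onto a space of pairs built from the weak invariant bundles and an adapted metric. Those pairs are rarely smooth. The argument therefore calls on the $\mathcal C^1$ regularity of the weak bundles of an Anosov flow, on smoothing lemmas, and on a comparison between spaces of pairs of different regularity. Local trivializations, a theorem of Meigniez on submersions, and Whitehead's theorem then lead to the global statements. Hozoori's fibration theorem for Liouville interpolation systems~\cite{Hoz2} follows similar ideas; see also the survey~\cite{Mas2}.

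We need none of these steps. Let $X$ span $\ker\alpha_-\cap\ker\alpha_+$, with the appropriate sign, and regard the product $\alpha_-\alpha_+$ as a quadratic form on $TM/\langle X\rangle$. We observe that
$$\boxed{\ \alpha\text{ is an AL pair}\iff \Lie_X(\alpha_-\alpha_+)\text{ is positive definite.}\ }$$
For a fixed Anosov flow, the quadratic forms $q$ with $\Lie_Xq>0$ form a \emph{convex} set. One of them is obtained by integrating any smooth metric along the flow. All of them are indefinite, so they factor into pairs of smooth $1$-forms. Thus AL pairs can be averaged, by averaging their products. The inequality $\Lie_Xq>hq$, for a function $h$, deals with bi-contact structures and weak AL pairs in the same way.

We use no result of~\cite{Mas}, and we do not assume the theorem of Mitsumatsu and Eliashberg--Thurston. The only fact from hyperbolic dynamics quoted in the proofs of Theorems~\ref{thm:one}--\ref{thm:weak} is that an Anosov flow has a closed orbit; it serves for strictness. Massoni deduces strictness from a finer statement about volume preserving flows. We recover that statement in Appendix~\ref{app}, using classical theorems quoted there.

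\paragraph{Earlier work.}
Characterizing hyperbolicity by monotone quadratic forms is an idea of Lewowicz~\cite{Lew}, used for flows by Wojtkowski~\cite{Woj}. The inequality $\Lie_Xq>hq$ is studied by Ara\'ujo and Salgado~\cite{AS}, and it is known that domination is hyperbolicity up to a scalar weight; see for instance~\cite{FGL}. The dynamical content of Lemmas~\ref{lem:threshold}, \ref{lem:exist} and~\ref{lem:back} is therefore not new, and we prove them so that nothing is hidden. The closest precedent for our viewpoint is due to Salmoiraghi~\cite[Section 6]{Sal}. He shows that an orientable Anosov flow admits a particular pair of contact forms whose product yields Lorentzian metrics satisfying Barbot's hyperbolicity criterion. The partition of unity argument is the usual one from selection theory~\cite{Mich}. What we add is the exact translation of the Liouville conditions into Lyapunov inequalities (Proposition~\ref{prop:dict}), and the use of the resulting convexity to prove the fibration theorems.

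\section{Liouville pairs as quadratic forms}

\subsection{First definitions}

Choose a Riemannian metric on $M$, with volume form $\dvol$ and divergence $\dv$. We represent a non-singular flow, up to positive time change, by its unit generator $X$, and write $\phi^t$ for the flow of $X$. The bundle $N_X\coloneqq TM/\langle X\rangle$ is oriented by $\iota_X\dvol$ and carries an action of $d\phi^t$. We identify it with $X^\perp$ through the orthogonal projection $P_X$. Linear and quadratic forms on $N_X$ are viewed as tensors on $M$ with $X$ in their kernel; the Lie derivative $\Lie_X$ preserves this class.

\begin{defn}
Let $h\in\Cinf(M)$. A field $q$ of quadratic forms on $N_X$ is \textbf{$h$-Lyapunov} if $\Lie_Xq-hq$ is positive definite on $N_X$.
\end{defn}

Let $\mathcal S$ be the Fr\'echet space of fields of quadratic forms on $TM$. For $Q\in\mathcal S$, the condition that $Q\circ P_X$ be $h$-Lyapunov is convex in $Q$. Since $M$ is compact, it is also open in $(X,h,Q)$.

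A \textbf{transverse pair} is a pair $\alpha=(\alpha_-,\alpha_+)$ of pointwise independent $1$-forms. It determines a unit vector field $X_\alpha$, a positive volume form $\Omega_\alpha$, and an indefinite quadratic form $q_\alpha$ on $N_{X_\alpha}$, by
$$\alpha_-\wedge\alpha_+=\iota_{X_\alpha}\Omega_\alpha,\qquad q_\alpha(v)\coloneqq\alpha_-(v)\,\alpha_+(v).$$
As in~\cite[Section 2.2]{Mas}, we introduce three functions by
\begin{equation}\label{eq:f}
\alpha_\pm\wedge d\alpha_\pm=\pm f_\pm\,\Omega_\alpha,\qquad d(\alpha_-\wedge\alpha_+)=f_0\,\Omega_\alpha .
\end{equation}
The last one is the divergence of $X=X_\alpha$ with respect to $\Omega_\alpha$, that is,
\begin{equation}\label{eq:div}
f_0=\dv X+X\cdot\ln(\Omega_\alpha/\dvol).
\end{equation}
The kernels of $\alpha$ form a bi-contact structure exactly when $f_\pm>0$. In that case we put $m\coloneqq2\sqrt{f_-f_+}$.

\subsection{The product of a pair}

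\begin{lem}\label{lem:identity}
For a transverse pair $\alpha$ and $X=X_\alpha$,
$$\Lie_Xq_\alpha=f_+\,\alpha_-^2+f_0\,\alpha_-\alpha_++f_-\,\alpha_+^2.$$
In particular, $q_\alpha$ is $h$-Lyapunov if and only if $f_\pm>0$ and $|f_0-h|<m$.
\end{lem}

\begin{proof}
Since $\alpha$ is a coframe of $N_X$, we can write $\Lie_X\alpha_\pm=a_\pm\alpha_\pm+b_\pm\alpha_\mp$. Contracting~\eqref{eq:f} with $X$ gives $b_\pm=f_\pm$ and $a_-+a_+=f_0$. The formula follows from the Leibniz rule, and the last claim from the sign of the discriminant.
\end{proof}

\begin{prop}\label{prop:dict}
AL pairs are transverse. A transverse pair $\alpha$
\begin{enumerate}[label=(\arabic*)]
\item defines a bi-contact structure if and only if $q_\alpha$ is $h$-Lyapunov for some $h$, and then $h=f_0$ works;
\item is an AL pair if and only if $q_\alpha$ is $0$-Lyapunov;
\item is a Liouville pair if and only if $q_\alpha$ is $h$-Lyapunov for some $h>0$, and then $h=h_\alpha\coloneqq(f_0+m)^2/(f_0+2m)$ works.
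\end{enumerate}
\end{prop}

\begin{proof}
We start from the usual computation (compare~\cite{MNW,Mas}):
$$d\lambda\wedge d\lambda=2\,ds\wedge(e^s\alpha_+-e^{-s}\alpha_-)\wedge(e^sd\alpha_++e^{-s}d\alpha_-).$$
If two contact forms $\alpha_\pm$ are proportional at a point, then for one of the pairs $(\pm\alpha_-,\alpha_+)$ the middle factor vanishes there for some $s$. So AL pairs are transverse.

Item (1) is immediate from Lemma~\ref{lem:identity}. For a transverse pair, the formula above reads
$$d\lambda\wedge d\lambda=2\,(e^{2s}f_++f_0+e^{-2s}f_-)\,ds\wedge\Omega_\alpha,$$
and replacing $\alpha_-$ by $-\alpha_-$ changes only the sign of $f_0$. Hence $\alpha$ is a Liouville pair if and only if $f_\pm>0$ and $f_0>-m$, and an AL pair if and only if $f_\pm>0$ and $|f_0|<m$. This proves (2). For (3), the inequalities $h>0$ and $|f_0-h|<m$ imply $f_0>-m$. Conversely, if $f_0>-m$, then $h_\alpha>0$ and $h_\alpha-f_0=m^2/(f_0+2m)\in(0,m)$.
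\end{proof}

\section{From flows to pairs and back}

\subsection{Flows and thresholds}\label{sec:flows}

The field $X$ is \textbf{Anosov} if $TM=\langle X\rangle\oplus E^s\oplus E^u$ for continuous invariant line bundles $E^s$ and $E^u$ which are uniformly exponentially contracted in forward and backward time, respectively.

Given a continuous invariant splitting $N_X=\overline E^s\oplus\overline E^u$ into line bundles, let $\mu_s(t,x)$ and $\mu_u(t,x)$ be the norms of $d\phi^t$ on $\overline E^s_x$ and $\overline E^u_x$. The field $X$ is \textbf{projectively Anosov} if it has such a splitting with $\mu_s\leq Ce^{-at}\mu_u$ for all $t\geq0$, where $a,C>0$ are constants. The splitting is then unique: every vector outside $\overline E^s_x$ grows like $\mu_u(t,x)$, so $\overline E^s_x$ is the slowest line in forward time, and likewise $\overline E^u_x$ in backward time.

An \textbf{orientation} of such a flow is a continuous unit section $e_u$ of $\overline E^u$. It determines the unit section $e_s$ of $\overline E^s$ for which $(e_s,e_u)$ is a positive basis. Thus a point of $\PAF$ is a pair $\Phi=(X,e_u)$, and it lies in $\AF$ when $X$ is Anosov. We use the $\Cinf$ topology on $X$ and the $\mathcal C^0$ topology on $e_u$; by Corollary~\ref{cor:open}, the latter only keeps track of a sign. A transverse pair $\alpha$, or its pair of kernels, \textbf{supports} $\Phi$ if
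$$X_\alpha=X\qquad\text{and}\qquad\alpha_\pm(e_u)>0.$$
These sign conventions agree with those of~\cite{Mas}.

\begin{defn}
A function $h\in\Cinf(M)$ is a \textbf{threshold} for a projectively Anosov field $X$ if there are constants $a,C>0$ such that, for all $x\in M$ and $t\geq0$,
\begin{equation}\label{eq:threshold}
\ln\mu_s(t,x)+at-C\ \leq\ \frac12\int_0^th(\phi^\tau x)\,d\tau\ \leq\ \ln\mu_u(t,x)-at+C .
\end{equation}
\end{defn}

For any $X$ and $h$, consider the linear flow on $N_X$ given over $x$ by
$$\psi^t v\coloneqq\exp\Big(-\frac12\int_0^th(\phi^\tau x)\,d\tau\Big)\,d\phi^t v .$$
Condition~\eqref{eq:threshold} says that $\psi^t$ contracts $\overline E^s$, and $\psi^{-t}$ contracts $\overline E^u$, uniformly exponentially. Moreover,
\begin{equation}\label{eq:mono}
\frac{d}{dt}\,q(\psi^tv)=(\Lie_Xq-hq)(\psi^tv),
\end{equation}
so an $h$-Lyapunov form increases strictly along the non-zero orbits of $\psi^t$.

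\begin{lem}\label{lem:threshold}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The thresholds of a projectively Anosov field $X$ form a convex set, which contains $\dv X$.
\item $X$ is Anosov if and only if it is projectively Anosov with threshold $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Convexity is clear from~\eqref{eq:threshold}. The angle between $\overline E^s$ and $\overline E^u$ is bounded below, so the Jacobian $J_t$ of $\phi^t$ satisfies
\begin{equation}\label{eq:jac}
\ln J_t=\int_0^t(\dv X)\circ\phi^\tau\,d\tau=\ln\mu_s+\ln\mu_u+O(1),
\end{equation}
uniformly in $(t,x)$. Together with $\mu_s\leq Ce^{-at}\mu_u$, this gives~\eqref{eq:threshold} for $h=\dv X$, with new constants.

(2) An Anosov splitting projects to a splitting of $N_X$ with threshold $0$. The converse is a standard fact (see~\cite{Doe}), proved as follows. Let $\theta\coloneqq\langle X,\cdot\,\rangle$, and let $E^{ws}\subset TM$ be the preimage of $\overline E^s$. The form $\Lie_X\theta$ vanishes on $X$, so for $v\in E^{ws}$ and $t\geq0$,
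$$\frac{d}{dt}\,\theta(d\phi^tv)=(\Lie_X\theta)(d\phi^tv)=O(e^{-at}|v|).$$
Hence $\theta(d\phi^tv)=\ell(v)+O(e^{-at}|v|)$, where $\ell$ is a continuous invariant linear form on $E^{ws}$ with $\ell(X)=1$. For $v$ in $E^s\coloneqq\ker\ell$, the components of $d\phi^tv$ along $X$ and $X^\perp$ both decay exponentially. Reversing time gives $E^u$.
\end{proof}

\subsection{From flows to pairs}

\begin{lem}\label{lem:exist}
Let $X$ be projectively Anosov with threshold $h$. Then $h$-Lyapunov forms exist, and each of them is negative definite on $\overline E^s$ and positive definite on $\overline E^u$.
\end{lem}

\begin{proof}
The quadratic form
$$q(v)\coloneqq\int_0^T\big(|\psi^tv|^2-|\psi^{-t}v|^2\big)\,dt$$
is smooth, and by~\eqref{eq:mono},
$$(\Lie_Xq-hq)(v)=|\psi^Tv|^2+|\psi^{-T}v|^2-2|v|^2.$$
Write a unit vector $v$ as $v_s+v_u$. If $|v_u|\geq|v_s|$, then $|v_u|\geq1/2$, and $|\psi^Tv|\geq|\psi^Tv_u|-|\psi^Tv_s|\geq2$ for $T$ large, independently of $v$. Otherwise $|\psi^{-T}v|\geq2$ in the same way. So $q$ is $h$-Lyapunov for large $T$.

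Now let $q$ be any $h$-Lyapunov form. For $0\neq v\in\overline E^s$, the function $q(\psi^tv)$ increases strictly and tends to $0$ as $t\to+\infty$, so $q(v)<0$. For $\overline E^u$, let $t\to-\infty$.
\end{proof}

\begin{lem}\label{lem:factor}
Let $\Phi=(X,e_u)\in\PAF$ have threshold $h$, let $q$ be $h$-Lyapunov, and let $\sigma\in\Cinf(M)$. Exactly one transverse pair $\alpha$ supporting $\Phi$ satisfies
$$q_\alpha=q,\qquad|\alpha_+|=e^{2\sigma}|\alpha_-|.$$
It depends continuously on $(\Phi,q,\sigma)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exist}, $q(e_s)<0<q(e_u)$. As a symmetric endomorphism of $TM$, $q$ therefore has three simple eigenvalues: one positive, one zero and one negative. So $q=\beta^2-\eta^2$, where the covectors $\beta$ and $\eta$ are orthogonal, vanish on $X$, are unique up to sign, and are locally smooth functions of $q$. Fix the signs by requiring $\beta(e_u)>0$, and $\eta\wedge\beta>0$ on $N_X$. These requirements are open, so $e_u$ enters only through a locally constant choice. Hence $\beta$ and $\eta$ are smooth $1$-forms, which vary continuously in the $\Cinf$ topology. Put
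$$\alpha_\pm\coloneqq e^{\pm\sigma}(\beta\mp\eta).$$
Then $q_\alpha=q$, $\alpha_-\wedge\alpha_+=2\,\eta\wedge\beta$ and $|\alpha_+|=e^{2\sigma}|\alpha_-|$. Also $\alpha_\pm(e_u)>0$, because $\beta(e_u)>|\eta(e_u)|$.

The two linear factors of $q$ are unique up to their order and a rescaling by $(c,1/c)$. The order is fixed by $X_\alpha=X$, the sign of $c$ by $e_u$, and $|c|$ by $\sigma$.
\end{proof}

\subsection{From pairs to flows}

\begin{lem}\label{lem:back}
Let $\alpha$ be a transverse pair such that $q_\alpha$ is $h$-Lyapunov. Then $X_\alpha$ is projectively Anosov with threshold $h$. The pair supports a unique $\Phi_\alpha\in\PAF$, which depends continuously on $\alpha$, and $\alpha_+(e_s)<0<\alpha_-(e_s)$.
\end{lem}

\begin{proof}
Write $q=q_\alpha$ and $X=X_\alpha$, and define two closed invariant subsets of $N_X$:
$$S\coloneqq\{v: q(\psi^tv)\leq0\text{ for all }t\in\R\},\qquad U\coloneqq\{v: q(\psi^tv)\geq0\text{ for all }t\in\R\}.$$
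In the fiber over $x$, the sets $\{v:|v|=1,\ q(\psi^tv)\leq0\}$ are compact, non-empty, and decreasing in $t$. So $S_x\neq\{0\}$.

By compactness, there are $a,c>0$ with $\Lie_Xq-hq\geq2a|q|$ and $q(\psi^1v)-q(v)\geq c|v|^2$ on $N_X$. For $v\in S$, the function $y(t)\coloneqq-q(\psi^tv)$ is non-negative and satisfies $y'\leq-2ay$. Thus, for $t\geq0$,
\begin{equation}\label{eq:decay}
c\,|\psi^tv|^2\leq y(t)-y(t+1)\leq y(t)\leq-e^{-2at}q(v).
\end{equation}
So $\psi^t$ contracts $S$ uniformly exponentially, and $q<0$ on the non-zero vectors of $S$. Conversely, if $\psi^tv\to0$ as $t\to+\infty$, then $v\in S$ by monotonicity. Therefore $S_x$ is a linear subspace, and it is a line because $q$ is indefinite. Since $S$ is closed, these lines vary continuously. By time reversal, $U$ is a continuous line bundle, uniformly exponentially contracted by $\psi^{-t}$, on which $q$ is positive definite. Hence $N_X=S\oplus U$ and~\eqref{eq:threshold} holds. Comparing its outer terms shows that $X$ is projectively Anosov, with $\overline E^s=S$ and $\overline E^u=U$.

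The forms $\alpha_\pm$ have the same sign on each non-zero vector of $U$, so exactly one orientation satisfies $\alpha_\pm(e_u)>0$. They have opposite signs on $e_s$, and $\alpha_-\wedge\alpha_+(e_s,e_u)>0$ forces $\alpha_-(e_s)>0$. Finally, $e_u(x)$ is the only unit vector $v\perp X_\alpha(x)$ with $\alpha_\pm(d\phi^tv)\geq0$ for all $t$. This condition is closed in $(\alpha,v)$, and the unit tangent bundle is compact. So $e_u(x)$ is continuous in $(\alpha,x)$, and $\Phi_\alpha$ is continuous in $\alpha$.
\end{proof}

The flow $\Phi_\alpha$ depends only on the cooriented kernels of $\alpha$. By Proposition~\ref{prop:dict} and Lemma~\ref{lem:threshold}(2), the rule $\alpha\mapsto\Phi_\alpha$ thus defines the three continuous maps $\I$, $\PI$ and $\I^w$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Choose the metric so that $X$ has unit length. If $X$ is Anosov and orientable, Lemmas~\ref{lem:exist} and~\ref{lem:factor} with $h=0$ give a supporting pair whose product is $0$-Lyapunov, that is, an AL pair. Conversely, let $\alpha$ be an AL pair vanishing on $X$. After changing the sign of $\alpha_-$ if needed, $X=X_\alpha$. By Lemma~\ref{lem:back}, $X$ is orientable with threshold $0$, so it is Anosov.
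\end{proof}

\begin{cor}\label{cor:open}
The set of $(X,h)$ such that $X$ is an orientable projectively Anosov field with threshold $h$ is open. Locally, the two orientations of $X$ vary continuously with $X$.
\end{cor}

\begin{proof}
Take $\alpha$ with $X_\alpha=X$ and $q_\alpha$ $h$-Lyapunov. For $(X',h')$ near $(X,h)$, the pair $\alpha'\coloneqq\alpha\circ P_{X'}$ is transverse, $X_{\alpha'}=X'$, and $q_{\alpha'}$ is $h'$-Lyapunov. Apply Lemma~\ref{lem:back} to $\pm\alpha'$.
\end{proof}

\subsection{An obstruction from closed orbits}

As in~\cite[Section 3.4]{Mas}, we obstruct AL pairs by moving contact planes towards the invariant bundles. We let the flow itself move them, so that they remain smooth.

\begin{prop}\label{prop:orbit}
Let $\Phi=(X,e_u)\in\AF$. If $\PI^{-1}(\Phi)\subset\Ker(\AL)$, then $\int_\gamma\dv X\,dt=0$ for every closed orbit $\gamma$.
\end{prop}

\begin{proof}
Replacing $\alpha_\pm$ by $e^{\rho_\pm}\alpha_\pm$ multiplies $f_\pm$ by $e^{\pm(\rho_+-\rho_-)}$. So $m=m_\xi$ depends only on the bi-contact structure $\xi$. If $\xi$ supports $\Phi$ and is defined by an AL pair, then $|f_0|<m_\xi$ for that pair, and~\eqref{eq:div} gives
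\begin{equation}\label{eq:obstruction}
\Big|\int_\gamma\dv X\,dt\Big|<\int_\gamma m_\xi\,dt.
\end{equation}

Fix an AL pair $\alpha$ supporting $\Phi$, and put $\alpha^T\coloneqq\big(\alpha_-,(\phi^T)^*\alpha_+\big)$ for $T\geq0$. Its two forms are contact, negative and positive respectively; they vanish on $X$ and are positive on $e_u$. Below, $\mu_s$ and $\mu_u$ are taken at time $T$, and the positive constants $c,C$ do not depend on $T$. The signs in Lemma~\ref{lem:back} give
$$\alpha^T_-\wedge\alpha^T_+(e_s,e_u)=\mu_u\,\alpha_-(e_s)\,\big(\alpha_+(e_u)\circ\phi^T\big)-\mu_s\,\alpha_-(e_u)\,\big(\alpha_+(e_s)\circ\phi^T\big)\geq c\,\mu_u.$$
So $\alpha^T$ defines a bi-contact structure $\xi^T$ supporting $\Phi$, and $\Omega_{\alpha^T}\geq c\,\mu_u\,\dvol$. By~\eqref{eq:jac}, the form $\alpha^T_+\wedge d\alpha^T_+=(\phi^T)^*(\alpha_+\wedge d\alpha_+)$ is at most a constant times $\mu_s\mu_u\,\dvol$. Hence $f_-\leq C/\mu_u$ and $f_+\leq C\mu_s$ for the pair $\alpha^T$, and
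$$m_{\xi^T}\leq2C\sqrt{\mu_s/\mu_u}\longrightarrow0$$
uniformly as $T\to\infty$. Now apply~\eqref{eq:obstruction} to $\xi^T$.
\end{proof}

\section{Spaces of pairs and spaces of flows}

\subsection{Maps with convex fibers}

All spaces in this section are metrizable, and all maps are continuous. We use a variant of Shchepin's notion of a soft map.

\begin{defn}
A map $p:E\to B$ is \textbf{soft} if the following holds whenever $A\subset Z$ is closed and is a retract of one of its neighborhoods: for every $b:Z\to B$, every lift of $b|_A$ to $E$ extends to a lift of $b$.
\end{defn}

Three properties follow at once.
\begin{enumerate}[label=(S\arabic*)]
\item \emph{A soft map is an acyclic Serre fibration and a homotopy equivalence.} Indeed, $(Z,A)=(D^n\times[0,1],D^n\times\{0\})$ gives the homotopy lifting property. The pair $(B,\varnothing)$ gives a section $j$. The pair $(E\times[0,1],E\times\{0,1\})$ gives a fiberwise homotopy from the identity to $j\circ p$.
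\item \emph{Compositions of soft maps are soft, and so are the restrictions $p^{-1}(B')\to B'$ of a soft map to subsets $B'\subset B$.}
\item \emph{If $p\circ r$ is soft and $r$ has a section, then $p$ is soft.} Compose the partial lift with the section, extend it, and apply $r$.
\end{enumerate}

\begin{lem}\label{lem:convex}
Let $F$ be a Fr\'echet space, and let $W\subset B\times F$ be an open set whose slices $\{w:(y,w)\in W\}$, $y\in B$, are convex and non-empty. Then the projection $W\to B$ is soft.
\end{lem}

\begin{proof}
A lift of $b|_A$ has the form $(b,w)$ with $w:A\to F$. Use the retraction to extend $w$ to a map $w_0$ on an open neighborhood $V_0$ of $A$, and shrink $V_0$ until $(b,w_0)$ takes values in $W$. Each $z\notin A$ has an open neighborhood $V_z\subset Z\setminus A$ with $b(V_z)\times\{w_z\}\subset W$ for some $w_z\in F$. Let $\{\chi_i\}$ be a locally finite partition of unity subordinate to the cover formed by $V_0$ and the $V_z$. Then $(b,\sum_i\chi_iw_i)$ takes values in $W$ by convexity, and it equals $(b,w)$ on $A$.
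\end{proof}

\subsection{The intersection maps}

The three intersection maps all derive from a single one. Consider the spaces
\begin{align*}
\mathcal E&\coloneqq\{(\alpha,h):\alpha\text{ is a transverse pair and }q_\alpha\text{ is $h$-Lyapunov}\},\\
\mathcal T&\coloneqq\{(\Phi,h):\Phi\in\PAF\text{ has threshold }h\}.
\end{align*}
By Lemma~\ref{lem:back}, $p(\alpha,h)\coloneqq(\Phi_\alpha,h)$ defines a map $p:\mathcal E\to\mathcal T$.

\begin{prop}\label{prop:soft}
The map $p$ is soft.
\end{prop}

\begin{proof}
Let $W\subset\mathcal T\times\mathcal S\times\Cinf(M)$ consist of the $(\Phi,h,Q,\sigma)$ for which $Q\circ P_X$ is $h$-Lyapunov. This set is open and its slices over $\mathcal T$ are convex. They are non-empty by Lemma~\ref{lem:exist}. So $W\to\mathcal T$ is soft, by Lemma~\ref{lem:convex}. Factoring $Q\circ P_X$ as in Lemma~\ref{lem:factor} gives a map $r:W\to\mathcal E$ such that $p\circ r$ is this projection. By the uniqueness in that lemma,
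$$(\alpha,h)\longmapsto\Big(\Phi_\alpha,\ h,\ q_\alpha,\ \tfrac12\ln\frac{|\alpha_+|}{|\alpha_-|}\Big)$$
is a section of $r$. We conclude by (S3).
\end{proof}

For $\xi\in\BC$, let $\alpha^\xi$ be the pair of unit $1$-forms defining $\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
First restrict $p$ over $\{h=0\}$. By Lemma~\ref{lem:threshold}(2) and Proposition~\ref{prop:dict}(2), the result is $\I:\AL\to\AF$. So $\I$ is soft.

Next restrict $p$ over $\{h=\dv X\}$, which is a copy of $\PAF$ by Lemma~\ref{lem:threshold}(1). The result is a soft map $\PI\circ r$, where $r(\alpha,h)\coloneqq(\ker\alpha_-,\ker\alpha_+)$. Given $\xi\in\BC$, rescale $\alpha^\xi_+$ to obtain a pair $\alpha$ with $\Omega_\alpha=\dvol$. Then $f_0=\dv X$ by~\eqref{eq:div}, so $q_\alpha$ is $(\dv X)$-Lyapunov. This defines a section of $r$, and $\PI$ is soft by (S3). Both claims now follow from (S1).
\end{proof}

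\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\mathcal T^+\coloneqq\{(\Phi,h)\in\mathcal T:\Phi\in\AF,\ h>0\}$. By Corollary~\ref{cor:open}, it is open in $\AF\times\Cinf(M)$. By Lemma~\ref{lem:threshold} and~\eqref{eq:threshold}, its slices are convex and contain the small positive constants. So the composition $p^{-1}(\mathcal T^+)\to\mathcal T^+\to\AF$ is soft. By Proposition~\ref{prop:dict}(3), it equals $\I^w\circ r$, where $r(\alpha,h)\coloneqq\alpha$ has the section $\alpha\mapsto(\alpha,h_\alpha)$. So $\I^w$ is soft.
\end{proof}

\subsection{The kernel map and its image}

The convexity in the next argument was already observed in~\cite[Section 4.3]{Mas}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Writing $\alpha_\pm=e^{\rho_\pm}\alpha^\xi_\pm$ and using Proposition~\ref{prop:dict}(2), we identify $\AL$ with the set of $(\xi,\rho_-,\rho_+)\in\Ker(\AL)\times\Cinf(M)^2$ such that
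$$\Lie_Xq+\big(X\cdot(\rho_-+\rho_+)\big)\,q$$
is positive definite on $N_X$, where $X=X_{\alpha^\xi}$ and $q=q_{\alpha^\xi}$. This set is open, with convex non-empty slices. By Lemma~\ref{lem:convex}, $\Ker:\AL\to\Ker(\AL)$ is soft.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The map $\I$ is the composition
$$\AL\xrightarrow{\ \Ker\ }\Ker(\AL)\hookrightarrow\PI^{-1}(\AF)\xrightarrow{\ \PI\ }\AF.$$
The composition and the two outer maps are soft, hence homotopy equivalences. So the inclusion is one as well.

For strictness, let $X$ be an orientable Anosov field. By the Anosov closing lemma~\cite{FH}, it has a closed orbit $\gamma$. Take coordinates $(x,y,z)$ on a small ball meeting $\gamma$ exactly along the $x$-axis. Put $Y\coloneqq\chi\,y\,\partial_y$, where $\chi\geq0$ is supported in the ball and positive at the origin. Along $\gamma$ we have $Y=0$ and $\dv Y=\chi$. For small $\epsilon$, the field $X_\epsilon\coloneqq(X+\epsilon Y)/|X+\epsilon Y|$ is Anosov and orientable, by Corollary~\ref{cor:open} with $h=0$. It still has $\gamma$ as an orbit. The normalizing factor equals $1$ on $\gamma$, so
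$$\int_\gamma\dv X_\epsilon\,dt=\int_\gamma\dv X\,dt+\epsilon\int_\gamma\chi\,dt .$$
This is non-zero for a suitable small $\epsilon$. By Proposition~\ref{prop:orbit}, some bi-contact structure supporting $X_\epsilon$ then lies outside $\Ker(\AL)$.
\end{proof}

\appendix

\section{The volume preserving case}\label{app}

This appendix is not used above. It recovers the description of the flows over which the inclusion of Theorem~\ref{thm:main}(3) is an equality.

\begin{thm}[{\cite[Theorem 3.15]{Mas}}]
A flow $\Phi\in\AF$ satisfies $\PI^{-1}(\Phi)\subset\Ker(\AL)$ if and only if it preserves a smooth volume form.
\end{thm}

The delicate point is transitivity, which is proved in~\cite{Mas} with Sina\"i--Ruelle--Bowen measures, following Micena~\cite{Mic}. We use a recurrence argument instead, together with three classical facts about a smooth Anosov flow.
\begin{enumerate}[label=(\alph*)]
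\item (Spectral decomposition and asymptotic phase; see~\cite{FH}.) The non-wandering set is a finite disjoint union of compact, invariant, locally maximal, transitive sets $\Lambda_i$. For each $x\in M$ there is a point $y$ in some $\Lambda_i$ such that $d(\phi^tx,\phi^ty)\to0$ exponentially as $t\to+\infty$.
\item (Liv\v sic's theorem; see~\cite{FH}.) If $f\in\Cinf(M)$ has integral zero over every closed orbit in $\Lambda_i$, there is a continuous $u:\Lambda_i\to\R$ with $\int_0^tf\circ\phi^\tau\,d\tau=u\circ\phi^t-u$ on $\Lambda_i$.
\item (\cite{LMM}.) If moreover $\Lambda_i=M$, then $u$ is smooth.
\end{enumerate}

\begin{proof}
Suppose that $\Phi$ preserves a positive volume form $\Omega$. Any bi-contact structure supporting $\Phi$ is defined by a pair with $\Omega_\alpha=\Omega$. Then $f_0=0$, so $\alpha$ is an AL pair.

Conversely, suppose that $\PI^{-1}(\Phi)\subset\Ker(\AL)$. By Proposition~\ref{prop:orbit}, fact (b) applies to $f=\dv X$. So $\ln J_t(y)$ is bounded in $t$ for every $y\in\Lambda_i$. Since $\dv X$ is Lipschitz, (a) shows that $\ln J_t(x)$ is bounded in $t\geq0$ for each $x\in M$. Hence, for every non-empty open set $V$ and every $T>0$,
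$$\sum_{n\geq0}\mathrm{vol}\big(\phi^{nT}(V)\big)=\int_V\sum_{n\geq0}J_{nT}\ \dvol=\infty.$$
The sets $\phi^{nT}(V)$ cannot be pairwise disjoint, so every point is non-wandering. As $M$ is connected, it is a single $\Lambda_i$. By (b) and (c), $\dv X=X\cdot u$ for a smooth function $u$, and $e^{-u}\,\dvol$ is invariant.
\end{proof}

\end{document}
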